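# Laplace transforms of Bergman and Hardy spaces on arbitrary convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace transform maps the Bergman space of any bounded convex planar domain onto a weighted Bergman space of entire functions (Isaev–Yulmukhametov, 2004). In higher dimensions, a theorem of this kind is known for a class of strongly convex domains (Chatterjee, 2025). We describe the range of the Laplace transform for every bounded convex domain in $\mathbb C^n$, with constants that depend only on $n$. The description uses averages of an entire function over the polar bodies of the domain. It extends to the duals of $A^p$ for $1\le p\le2$, and to Hardy spaces. We also show that, for some smooth strictly convex domains, no weighted $L^2$-norm describes the range. The main tool is a Hardy inequality for concave families of convex bodies.

## 1. Introduction

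Let $\Omega\subset\mathbb C^n$ be a bounded convex domain. Write $\langle\zeta,z\rangle=\sum_j\zeta_jz_j$ and $H_\Omega(z)=\sup_{\zeta\in\Omega}\operatorname{Re}\langle\zeta,z\rangle$. By the Pólya–Ehrenpreis–Martineau theorem [1, Theorem 4.1.9], an entire function $F$ is the Laplace transform of an analytic functional on $\overline\Omega$ if and only if $|F(z)|\le C_\varepsilon e^{H_\Omega(z)+\varepsilon|z|}$ for every $\varepsilon>0$. The Paley–Wiener problem for a Banach space of holomorphic functions on $\Omega$ asks which of these $F$ come from bounded functionals on that space. Put
$$\widehat g(z)=\int_\Omega g(\zeta)e^{\langle\zeta,z\rangle}\,dV(\zeta),\qquad \mathcal Lf=\widehat{\bar f}.$$
For the Bergman space $A^2(\Omega)$, the problem is to describe $\mathcal L(A^2(\Omega))$.

In the plane, the answer is a weighted Bergman space for every convex domain. This is due to Isaev and Yulmukhametov [14], and to Lutsenko and Yulmukhametov [17] for Hardy spaces. In higher dimensions, Lindholm [16] treated Hardy spaces of strongly convex domains, and Chatterjee [7] those of certain Reinhardt domains in $\mathbb C^2$. For Bergman spaces, Chatterjee [8] obtained a weighted description when $\Omega$ and its dual complement are both strongly convex. The same paper shows that two natural weights fail for $\{|\zeta_1|+|\zeta_2|<1\}$, and asks whether they can fail on a $C^1$-smooth domain.

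We give a description that needs no smoothness or curvature. For $\zeta\in\Omega$, let
$$P_\zeta=\{z:\operatorname{Re}\langle\eta-\zeta,z\rangle\le1\ \text{for all }\eta\in\Omega\},\qquad I_\zeta=\{v:\zeta+\lambda v\in\overline\Omega\ \text{for all }|\lambda|\le1\}.$$
Thus $P_\zeta$ is the polar body of $\Omega$ with respect to $\zeta$, and $I_\zeta$ is the largest balanced set in $\overline\Omega-\zeta$. Fix $N=6n+1$. A *bump on $P_\zeta$* is a function $\chi\in C_c^\infty(\operatorname{int}P_\zeta)$ whose real directional derivatives satisfy
$$|\partial_{w_1}\cdots\partial_{w_j}\chi|\le1,\qquad 0\le j\le N,\quad w_1,\dots,w_j\in P_\zeta.$$
For an entire function $F$, define
$$F^\sharp(\zeta)=\frac1{|I_\zeta|}\,\sup_\chi\left|\frac1{|P_\zeta|}\int_{P_\zeta}\chi(z)F(z)e^{-\langle\zeta,z\rangle}\,dV(z)\right|,\qquad\zeta\in\Omega,$$
where $|\cdot|$ denotes volume and $\chi$ runs over the bumps on $P_\zeta$. This lower semicontinuous function is modelled on the grand maximal function of Fefferman and Stein [11].

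**Theorem 1.1.** *Let $\Omega\subset\mathbb C^n$ be a bounded convex domain, and let $2\le q\le\infty$. An entire function $F$ equals $\widehat g$ for some $g\in L^q(\Omega)$ if and only if $F^\sharp\in L^q(\Omega)$. Moreover,*
$$C^{-1}\|F^\sharp\|_{L^q(\Omega)}\le\inf\{\|g\|_{L^q(\Omega)}:\widehat g=F\}\le C\|F^\sharp\|_{L^q(\Omega)},\tag{1.1}$$
*where $C$ depends only on $n$. In particular, $\mathcal L$ is a conjugate-linear normed space isomorphism from $A^2(\Omega)$ onto $\{F\in\mathcal O(\mathbb C^n):F^\sharp\in L^2(\Omega)\}$.*

No growth condition on $F$ is assumed. By the Hahn–Banach theorem, Theorem 1.1 describes the dual of $A^p(\Omega)$ for $1\le p\le2$. This is the largest range of exponents valid in all dimensions; see Lemma 7.1.

The same method applies to the Hardy space $H^2(\Omega)$. By this we mean the closure of the holomorphic polynomials in $L^2(b\Omega,\sigma)$, where $\sigma$ is surface measure. Let $\delta$ denote the distance to $b\Omega$.

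**Theorem 1.2.** *Let $\Omega\subset\mathbb C^n$ be a bounded convex domain containing the origin. Let $F$ be entire, and put $G(z)=\int_0^1F(tz)\,dt$. Then*
$$F(z)=\int_{b\Omega}\overline{f(\zeta)}\,e^{\langle\zeta,z\rangle}\,d\sigma(\zeta)$$
*for some $f\in H^2(\Omega)$ if and only if $\int_\Omega(G^\sharp)^2\delta^{-1}dV<\infty$. This integral is comparable to $\|f\|^2_{H^2(\Omega)}$, with constants depending on $\Omega$.*

Unlike the earlier descriptions, ours takes the absolute value after averaging. The next result shows that the weighted norms of [8, 14] cannot be adapted to all convex domains, whatever the weight.

**Theorem 1.3.** *For every $n\ge2$, there is a bounded, strictly convex, strongly pseudoconvex domain $\Omega\subset\mathbb C^n$ with $C^\infty$ boundary for which no positive Borel measure $\mu$ on $\mathbb C^n$ satisfies*
$$\int_{\mathbb C^n}|\mathcal Lf|^2\,d\mu\approx\|f\|^2_{A^2(\Omega)},\qquad f\in A^2(\Omega).$$

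This answers the Laplace-transform part of the question in [8] mentioned above. Taking $\mu$ discrete shows that this Bergman space has no frame of weighted exponentials.

We now outline the proofs. Integration by parts bounds $(\widehat g)^\sharp(\zeta)$ by averages of $|g|$ over the sets $\Omega\cap(\zeta+RI_\zeta)$. These sets reach the boundary, vary in shape, and can overlap heavily. The core of the paper is Theorem 3.1, which bounds such averages on $L^2$ for any concave family of convex bodies.

We first prove that bound for the largest family, the Macbeath regions, by Fourier analysis. This case is closely related to the Hilbert matrix of a convex set, studied in [2, 3], and we claim no novelty for it. A general family looks locally like the Macbeath family of a lower-dimensional projection. We combine the local estimates using amenability of the triangular group, in the spirit of operator norm localization [9], and then close with a bootstrap argument.

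For the converse direction of Theorem 1.1, we invert the Laplace transform by averaging Berndtsson–Andersson formulas [6] over the polar bodies. Theorem 1.2 follows from a weighted form of Theorem 1.1. For Theorem 1.3, we construct a domain whose Bergman kernel is not comparable to the Laplace transform of any positive measure.

## 2. Preliminaries

### 2.1. Notation

1. $\mathbb B$ is the closed Euclidean unit ball.
2. $D\subset\mathbb R^d$ is a bounded convex domain. Its support function is $h$, and $\delta$ is the distance to $bD$.
3. For $x\in D$, $P_x=\{\xi:h(\xi)-x\cdot\xi\le1\}$ is the polar body, and $M(x)=\{v:x\pm v\in\overline D\}$ is the Macbeath region.
4. $|v|_x=\max_{\xi\in P_x}|v\cdot\xi|$. By the bipolar theorem, this norm has unit ball $M(x)$.
5. When $D=\Omega$, we have $d=2n$, and we read $x\cdot\xi$ as $\operatorname{Re}\langle\zeta,z\rangle$. The norm $\|v\|_\zeta=\max_{z\in P_\zeta}|\langle v,z\rangle|=\max_\theta|e^{i\theta}v|_\zeta$ has unit ball $I_\zeta$.
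6. Unless stated otherwise, $c$, $C$ and the constants in $\approx$ are positive and depend only on the dimension.

A family $S=(S(x))_{x\in D}$ of origin-symmetric convex bodies is *admissible* if $S(x)\subset M(x)$ and
$$S((1-t)x+ty)\supset(1-t)S(x)+tS(y),\qquad x,y\in D,\quad 0\le t\le1.$$
The families $M$ and $(I_\zeta)$ are admissible. If $S$ is admissible, so is $M\cap RS$ for every $R\ge1$.

**Lemma 2.1.** *Let $S$ be admissible.*

(a) *If $y\in D\cap(x+RM(x))$, then $S(y)\subset(1+R)S(x)$.*

(b) *If $y\in x+sM(x)$ with $0\le s<1$, then $y\in D$ and $S(y)\supset(1-s)S(x)$.*

*In particular, $S$ is continuous.*

*Proof.* For $x\in D$ and $t<1$, the inclusion $S((1-t)x+ty)\supset(1-t)S(x)$ extends to $y\in\overline D$ by a limit along the segment. This gives (b). For (a), write $x=\frac1{1+R}y+\frac R{1+R}y'$, where $y'=x-(y-x)/R\in\overline D$. ∎

Let $\kappa(x)$ and $\Sigma(x)$ be the mean and the covariance matrix of the uniform distribution on $P_x$. Put $U=\Sigma^{1/2}$ and $Q_x=\kappa(x)+\frac12U(x)\mathbb B$. Part (c) of the next lemma is a form of the self-concordance of the universal barrier; see [12].

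**Lemma 2.2.** *Let $x,y\in D$.*

(a) *We have $\kappa(x)+U(x)\mathbb B\subset P_x\subset CU(x)\mathbb B$. Hence $|v|_x\approx|U(x)v|$ and $|Q_x|\approx|P_x|\approx|M(x)|^{-1}$.*

(b) *If $\xi\in Q_x$, then $(y-x)\cdot\xi\le1-c|y-x|_x$.*

(c) *The maps $\kappa$ and $U$ are smooth, and $|U^{-1}\partial_v\kappa|+\|U^{-1}\partial_vU\|\le C|v|_x$ at $x$.*

(d) *We have $P_x\subset\delta(x)^{-1}\mathbb B$ and $|y-x|_x\ge\delta(y)/\delta(x)-1$.*

*Proof.* By [15, Theorem 4.1], $\kappa+U\mathbb B\subset P_x\subset\kappa+(d+1)U\mathbb B$. Since $0\in P_x$, (a) follows. If $\xi\in Q_x$, then $\xi+\frac12U\mathbb B\subset P_x$. Hence $(y-x)\cdot\xi+\frac12|U(y-x)|\le1$, which gives (b).

For a homogeneous polynomial $p$ of degree $k$,
$$\int_{\mathbb R^d}p(\xi)e^{x\cdot\xi-h(\xi)}d\xi=(d+k)!\int_{P_x}p.$$
So $\int_{P_x}p$ is smooth in $x$, and
$$\partial_v\int_{P_x}p=(d+k+1)\int_{P_x}(v\cdot\xi)\,p(\xi)\,d\xi.$$
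For $k\le2$, the $v$-derivative of the mean of $p$ over $P_x$ is therefore at most $C|v|_x\max_{P_x}|p|$. Taking $p=w\cdot\xi$ and $p=(w\cdot\xi)^2$ yields
$$|U^{-1}\partial_v\kappa|+\|U^{-1}(\partial_v\Sigma)U^{-1}\|\le C|v|_x.$$
In an orthonormal eigenbasis of $U(x)$, with eigenvalues $u_i$, we have $(\partial_vU)_{ij}=(\partial_v\Sigma)_{ij}/(u_i+u_j)$. This proves (c).

The inclusion in (d) is immediate. A supporting hyperplane at a boundary point nearest to $x$ provides $\xi\in P_x$ with $|\xi|=1/\delta(x)$. Then $(y-x)\cdot\xi\le1-\delta(y)|\xi|$, which gives the inequality. ∎

## 3. Some integral operators

### 3.1. A Hardy inequality

For an admissible family $S$ and $R\ge1$, let
$$T_{S,R}f(x)=\frac1{|S(x)|}\int_{D\cap(x+RS(x))}f(y)\,dy,\qquad x\in D.$$

**Theorem 3.1.** *For every bounded convex domain $D\subset\mathbb R^d$, every admissible family $S$, and $2\le q\le\infty$,*
$$\|T_{S,R}f\|_{L^q(D)}\le CR^{3d}\|f\|_{L^q(D)},\qquad R\ge1.$$

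The norm on $L^\infty$ is at most $R^d$, so by interpolation it suffices to treat $q=2$. In this subsection, $f\ge0$, $\|\cdot\|$ is the $L^2$-norm, and $R_0=4(d+1)$.

**Lemma 3.2.** *We have $\|T_{M,R}f\|\le C(d,R)\|f\|$.*

*Proof.* Let $\Phi(\xi)=\int_Df(y)e^{y\cdot\xi-h(\xi)}dy$. Suppose first that $f\in C_c^\infty(D)$. For a unit vector $\omega$, the function
$$\Psi(\lambda)=\lambda^{(d-1)/2}e^{-\lambda h(\omega)}\int_Df(y)e^{\lambda y\cdot\omega}dy$$
lies in the Hardy space of the right half-plane. The Fejér–Riesz inequality gives $\int_0^\infty|\Psi(r)|^2dr\le\frac12\int_{\mathbb R}|\Psi(it)|^2dt$. Integrating in $\omega$ and applying Plancherel's theorem, we get $\|\Phi\|\le C\|f\|$. Fatou's lemma extends this to all $f\in L^2(D)$.

If $\xi\in Q_x$ and $y\in x+RM(x)$, then $y\cdot\xi-h(\xi)\ge-R-1$. So $|M(x)|\,T_{M,R}f(x)\le e^{R+1}\Phi(\xi)$, and Lemma 2.2(a) gives
$$(T_{M,R}f(x))^2\le\frac{C(d,R)}{|M(x)|}\int_{Q_x}\Phi^2.$$
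It remains to show that $\int_{\{x:\,\xi\in Q_x\}}|M(x)|^{-1}dx\le C$ for each $\xi$. If $\xi\in Q_x\cap Q_y$, adding Lemma 2.2(b) for $(x,y)$ and for $(y,x)$ gives $|y-x|_x+|y-x|_y\le C$. Thus $y\in x+CM(x)$, and $|M(y)|\approx|M(x)|$ by Lemma 2.1(a). The bound follows. ∎

The next lemma reduces every dilation factor to $R_0$, at the cost of changing the family.

**Lemma 3.3.** *If $S'=M\cap RS$, then $\|T_{S,R}f\|\le CR^{3d}\|T_{S',R_0}f\|$.*

*Proof.* Fix $x$. Let $E=\overline D\cap(x+RS(x))$, and let $o$ be its centroid. Minkowski's inclusion $-(E-o)\subset d(E-o)$ shows that $x-o\in dM(o)$. It also shows that the symmetric body $W=(E-E)/(d+1)$ lies in $E-o$. Hence
$$W\subset M(o),\qquad S(x)\subset(d+1)S(o),\qquad \tfrac2{d+1}S(x)\subset W\subset\tfrac{2R}{d+1}S(x).$$
In particular, $W\subset2S'(o)$. For $x'\in o+\frac12W$, Lemma 2.1 gives
$$E-x'\subset(d+1)W\subset R_0S'(x'),\qquad \tfrac1{2(d+1)}S(x)\subset S(x')\subset2RS(x).$$
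Therefore $T_{S,R}f(x)\le CR^{2d}\,T_{S',R_0}f(x')$ and $x\in x'+CRS(x')$. Squaring and averaging over $x'$,
$$(T_{S,R}f(x))^2\le CR^{5d}\int_D\frac{\mathbf 1_{x'+CRS(x')}(x)}{|S(x')|}\,(T_{S',R_0}f(x'))^2\,dx'.$$
Integration in $x$ finishes the proof. ∎

For $1\le a\le b$, let $X_{a,b}$ be the set of $x\in D$ for which some linear subspace $L(x)$ satisfies
$$b\,(S(x)\cap L(x))\subset M(x)\subset aS(x)+L(x).\tag{3.1}$$
This set is closed in $D$, by compactness of the Grassmannians. When $b$ is large, $D$ is nearly invariant under translation along $L(x)$ near such a point.

**Lemma 3.4.** *Given $a,\Delta\ge1$, there is $b=b(d,a,\Delta)\ge a$ with the following property. If $Y\subset X_{a,b}$ is measurable and $x'-x\in\Delta S(x)$ for all $x,x'\in Y$, then*
$$\|\mathbf 1_YT_{S,2R_0}f\|\le Ca^d\|f\|.$$

*Proof.* By affine invariance and John's theorem, we may assume that $0\in Y$ and $\mathbb B\subset S(0)\subset\sqrt d\,\mathbb B$. By Lemma 2.1(a), there is $\Gamma=\Gamma(d,\Delta)\ge1$ such that, for all $x\in Y$,
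$$\Gamma^{-1}S(0)\subset S(x),\qquad \Gamma^{-1}M(0)\subset M(x)\subset\Gamma M(0),\qquad x+4R_0S(x)\subset\operatorname{int}\Gamma\mathbb B.$$
Take $b=4a^2\Gamma^4$. Let $L=L(0)$, and let $\Pi$ be the orthogonal projection onto $L^\perp$. By (3.1),
$$L\cap4\Gamma\mathbb B\subset M(x),\qquad x\in Y.\tag{3.2}$$
Put $D'=\Pi(D\cap\operatorname{int}\Gamma\mathbb B)$, and let $M'$ be its Macbeath family. We claim that
$$\Pi S(x)\subset M'(\Pi x)\subset4a\,\Pi S(x),\qquad x\in Y.\tag{3.3}$$

The first inclusion is clear. For the second, let $w\in M'(\Pi x)$. There are $l_\pm\in L$ with $x\pm w+l_\pm\in\overline D\cap\Gamma\mathbb B$, and then $|w|,|l_\pm|\le2\Gamma$. By (3.2), $x-l_\pm\in\overline D$. Averaging gives $x\pm w/2\in\overline D$. By (3.1), we can write $w/2=as+l$ with $s\in S(x)$ and $l\in L(x)$. Here $|l|\le2a\Gamma$, so $l\in2a\Gamma^2S(x)$. Applying (3.1) at $x$ and then at $0$,
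$$l\in\frac{2a\Gamma^2}bM(x)\subset\frac{2a\Gamma^3}bM(0),\qquad \Pi l\in\frac{2a^2\Gamma^3}b\,\Pi S(0)\subset\Pi S(x).$$
This proves (3.3).

We may assume that $f$ vanishes outside $D\cap\operatorname{int}\Gamma\mathbb B$. For $u\in L^\perp$, let $\tilde f(u)=\|f(u+\cdot)\|_{L^2(L)}$. Fix $u\in\Pi Y$, choose a point of $Y$ over $u$, and let $S_u$ be the body attached to it. By (3.2) and Lemma 2.1, every $x\in Y$ over $u$ satisfies $\frac12S_u\subset S(x)\subset2S_u$. Minkowski's integral inequality then gives
$$\|\mathbf 1_YT_{S,2R_0}f\|_{L^2(u+L)}\le\frac C{|S_u|}\int_{4R_0S_u}\tilde f(u+\Pi v)\,dv\le C\,\frac{|S_u\cap L|}{|S_u|}\int_{u+4R_0\Pi S_u}\tilde f.$$
The last step uses the fact that the central section of a symmetric convex body is the largest among parallel sections.

The fibres of $S_u$ over $\frac12\Pi S_u$ contain translates of $\frac12(S_u\cap L)$, so $|S_u\cap L|\,|\Pi S_u|\le2^d|S_u|$. By (3.3), the last displayed quantity is thus at most $Ca^d\,T_{M',4R_0}\tilde f(u)$. Now apply Lemma 3.2 on $D'$. (If $L^\perp=\{0\}$, this last step is trivial.) ∎

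For an integer $m\ge1$, let $T^{(m)}$ be the operator obtained from $T_{S,2R_0}$ by integrating only over those $y$ for which $S(x)\subset4^{m+1}S(y)$.

**Lemma 3.5.** *Given $a\ge1$ and $m\ge1$, there is $b=b(d,a,m)\ge a$ such that*
$$\|\mathbf 1_{X_{a,b}}T^{(m)}f\|\le C_1a^d\|f\|,$$
*where $C_1$ depends only on $d$.*

*Proof.* Let $\mathcal G$ be the group of affine maps of $\mathbb R^d$ whose linear part is upper triangular with positive diagonal. Let $\gamma_x$ be the unique element of $\mathcal G$ that maps $\mathbb B$ onto the John ellipsoid of $x+S(x)$. It depends continuously on $x$. If the kernel of $T^{(m)}$ is nonzero at $(x,y)$, then by Lemma 2.1(a), $\gamma_x^{-1}\gamma_y$ lies in a compact set $K\subset\mathcal G$ that depends only on $d$ and $m$.

The group $\mathcal G$ is solvable, hence amenable [4, Appendix G]. So there is a nonnegative $\varphi\in C_c(\mathcal G)$ such that, for left Haar measure,
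$$\int\varphi(\gamma)^2d\gamma=1,\qquad\int\varphi(\gamma)\varphi(k^{-1}\gamma)\,d\gamma\ge\tfrac12\quad(k\in K).$$
Put $\varphi_\gamma(x)=\varphi(\gamma_x^{-1}\gamma)$. Then $\int\varphi_\gamma(x)^2d\gamma=1$, and $\int\varphi_\gamma(x)\varphi_\gamma(y)\,d\gamma\ge\frac12$ wherever the kernel is nonzero.

If $\varphi_\gamma(x)\varphi_\gamma(x')\ne0$, then $\gamma_x^{-1}\gamma_{x'}\in(\operatorname{supp}\varphi)(\operatorname{supp}\varphi)^{-1}$. Hence $x'-x\in\Delta S(x)$ for some $\Delta=\Delta(d,m)$. Choose $b$ as in Lemma 3.4. For $g\ge0$ vanishing outside $X_{a,b}$,
$$\int_Dg\,T^{(m)}f\le2\int_{\mathcal G}\int_D\varphi_\gamma g\;T^{(m)}(\varphi_\gamma f)\,dx\,d\gamma\le Ca^d\int_{\mathcal G}\|\varphi_\gamma g\|\,\|\varphi_\gamma f\|\,d\gamma\le Ca^d\|g\|\,\|f\|.\qquad∎$$

The part of the kernel removed by the truncation can be recovered with a small constant.

**Lemma 3.6.** *Pointwise on $D$,*
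$$T_{S,R_0}f\le T^{(m)}f+\frac{5^d}m\,T^{(m)}(T_{S,2R_0}f).$$

*Proof.* Let $y\in D\cap(x+R_0S(x))$ satisfy $S(x)\not\subset4^{m+1}S(y)$. We must show that the kernel of $T^{(m)}T_{S,2R_0}$ at $(x,y)$ is at least $5^{-d}m/|S(x)|$.

The function $\theta(x')=\max\{t:tS(x)\subset S(x')\}$ is continuous, with $\theta(x)=1$ and $\theta(y)<4^{-m-1}$. So there are points $x_j=y+t_j(x-y)$ on the segment $[y,x]$ with $\theta(x_j)=4^{-j}$, for $1\le j\le m$. By concavity, $y-x_j\in R_0t_jS(x)\subset R_0S(x_j)$.

Let $B_j=x_j+\frac14S(x_j)$. For $x'\in B_j$, Lemma 2.1 gives $\frac34S(x_j)\subset S(x')\subset\frac54S(x_j)$. Hence $4^j\theta(x')\in[\frac34,\frac54]$, so the sets $B_j$ are disjoint. Using also $S(x_j)\subset(1+R_0)S(x)$, we obtain
$$S(x)\subset4^{m+1}S(x'),\qquad x'\in x+2R_0S(x),\qquad y\in x'+2R_0S(x').$$
Thus the kernel is at least
$$\frac1{|S(x)|}\sum_{j=1}^m\int_{B_j}\frac{dx'}{|S(x')|}\ge\frac{5^{-d}m}{|S(x)|}.\qquad∎$$

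*Proof of Theorem 3.1.* We may assume that $f$ is bounded. Fix an admissible family $S^0$. The class $\mathcal S=\{M\cap RS^0:R\ge1\}$ contains $S^0$ and is closed under the operations $S\mapsto M\cap RS$. The number
$$\mathcal N=\sup_{S\in\mathcal S}\|T_{S,R_0}f\|$$
is finite, since $T_{S,R_0}f\le R_0^d\sup f$. By Lemma 3.3, it suffices to show that $\mathcal N\le C\|f\|$. The same lemma gives $\|T_{S,2R_0}f\|\le C_2\mathcal N$ for all $S\in\mathcal S$, with $C_2=C_2(d)$.

Set $a_0=1$. For $j=0,\dots,d$, choose $m_j$ so that
$$\frac{5^dC_1C_2a_j^d}{m_j}\le\frac1{2(d+1)}.$$
Then take $b_j=b(d,a_j,m_j)$ from Lemma 3.5, and set $a_{j+1}=db_j$. All these numbers depend only on $d$.

For every $S\in\mathcal S$, the sets $X_{a_j,b_j}$ cover $D$. To see this, fix $x$ and use coordinates in which the John ellipsoid of $S(x)$ is $\mathbb B$. One of the $d+1$ disjoint intervals $(a_j/\sqrt d,\ \sqrt d\,b_j)$ contains none of the $d$ semi-axis lengths of the John ellipsoid of $M(x)$. Then (3.1) holds for $(a_j,b_j)$, with $L(x)$ spanned by the semi-axes of length at least $\sqrt d\,b_j$.

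Applying Lemmas 3.5 and 3.6 on each of these sets, we get
$$\|T_{S,R_0}f\|\le\sum_{j=0}^dC_1a_j^d\Big(\|f\|+\frac{5^dC_2}{m_j}\mathcal N\Big)\le C\|f\|+\frac12\mathcal N.$$
Taking the supremum over $S\in\mathcal S$ completes the proof. ∎

### 3.2. A reproducing kernel

We return to $\Omega\subset\mathbb C^n$. Identity (3.4) below is a Berndtsson–Andersson formula with exponential weight [6]; see also [5] for related work on Laplace transforms. We include its short proof. What matters here is that its average over $t$ produces a bump on $P_\zeta$.

**Lemma 3.7.** *There is a smooth function $(\zeta,z)\mapsto k_\zeta(z)$ on $\Omega\times\mathbb C^n$ with the following properties.*

(a) *The function $k_\zeta$ is supported in $Q_\zeta$, and $c\,|I_\zeta|\,|P_\zeta|\,k_\zeta$ is a bump on $P_\zeta$.*

(b) *For every entire $f$ and every $\eta\in\Omega$,*
$$f(\eta)=\int_\Omega\int_{Q_\zeta}f(\zeta)e^{\langle\eta-\zeta,z\rangle}k_\zeta(z)\,dV(z)\,dV(\zeta).$$
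*The integral converges absolutely, locally uniformly in $\eta$.*

*Proof.* For $t\in\mathbb B$, put $Z_t(\zeta)=\kappa(\zeta)+U(\zeta)t$ and $J_t=(\partial Z_{t,j}/\partial\bar\zeta_k)_{j,k}$. By Lemma 2.2(a) and (c),
$$|\langle w,\partial_vZ_t\rangle|\le C\|w\|_\zeta\|v\|_\zeta.$$
Since $J_t\bar v=\frac12(\partial_vZ_t+i\partial_{iv}Z_t)$, the same bound holds for $|\langle w,J_t\bar v\rangle|$.

The body $I_\zeta$ is balanced, so its John ellipsoid is $A\mathbb B$ for a complex matrix $A$. Then $A^{\mathsf T}J_t\bar A$ has bounded entries, and so $|\det J_t|\le C/|I_\zeta|$. As $\det J_t$ is a polynomial in $t$ of degree at most $n$, its $t$-derivatives on $\mathbb B$ obey the same bound.

Fix a nonnegative $\vartheta\in C_c^\infty(\{|t|<\frac12\})$ with integral $1$. Define $k_\zeta$ on $Q_\zeta$ by
$$k_\zeta(Z_t(\zeta))=\frac{\vartheta(t)\det J_t(\zeta)}{\pi^n\det U(\zeta)},$$
and set $k_\zeta=0$ elsewhere. Here $\det U$ is the real determinant. Part (a) follows from Lemma 2.2(a).

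For (b), it suffices to show that, for $|t|\le\frac12$,
$$\int_\Omega f(\zeta)e^{\langle\eta-\zeta,Z_t(\zeta)\rangle}\det J_t(\zeta)\,dV(\zeta)=\pi^nf(\eta).\tag{3.4}$$
By Lemma 2.2, the exponential is bounded by $C\exp(-c\,\delta(\eta)/\delta(\zeta))$, while $Z_t$ and its first derivatives are $O(\delta(\zeta)^{-2})$. This gives the convergence statement.

Now pull back the closed form
$$f(\zeta)e^{\langle\eta-\zeta,z\rangle}\,d\zeta_1\wedge\dots\wedge d\zeta_n\wedge dz_1\wedge\dots\wedge dz_n$$
by $z=Z_t(\zeta)+s\,\overline{(\zeta-\eta)}$, where $s\ge0$. The coefficients of the pullback vanish to infinite order at $b\Omega$. By Stokes' theorem, the integral
$$\int_\Omega f(\zeta)e^{\langle\eta-\zeta,Z_t(\zeta)\rangle}e^{-s|\zeta-\eta|^2}\det(J_t+s\,\mathrm{Id})\,dV(\zeta)$$
is therefore independent of $s$. At $s=0$ it is the left side of (3.4), and as $s\to\infty$ it tends to $\pi^nf(\eta)$. ∎

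## 4. Proof of Theorem 1.1

### 4.1. Necessity

Let $F=\widehat g$, and let $\chi$ be a bump on $P_\zeta$. For $v\in\Omega-\zeta$, we have $|e^{\langle v,z\rangle}|\le e$ on $P_\zeta$. Choose $w\in P_\zeta$ with $|\langle v,w\rangle|=\|v\|_\zeta$. Integrating by parts $N$ times in the direction $w$ gives
$$\left|\int\chi(z)e^{\langle v,z\rangle}dV(z)\right|\le e\,|P_\zeta|\min\{1,\|v\|_\zeta^{-N}\}.$$
By Fubini's theorem,
$$F^\sharp\le C\sum_{j\ge0}2^{-jN}\,T_{I,2^j}|g|.\tag{4.1}$$
Since $N=3d+1$, Theorem 3.1 gives $\|F^\sharp\|_{L^q}\le C\|g\|_{L^q}$.

### 4.2. Sufficiency

For entire $F$, set
$$u_F(\zeta)=\int_{Q_\zeta}k_\zeta(z)F(z)e^{-\langle\zeta,z\rangle}\,dV(z).$$
By Lemma 3.7(a), $|u_F|\le CF^\sharp$. Sufficiency, and the second inequality in (1.1), therefore follow from the inversion formula
$$F=\widehat{u_F}\qquad\text{whenever }F^\sharp\in L^1(\Omega).\tag{4.2}$$
After a translation, we may assume that $0\in\Omega$. In the proof of (4.2), constants may depend on $\Omega$ and $F$.

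We first estimate the growth of $F$. Let $\ell=\operatorname{diam}\Omega$. Given $z$, choose $\zeta_z\in\overline\Omega$ with $\operatorname{Re}\langle\zeta_z,z\rangle=H_\Omega(z)$, and put
$$s=\frac1{2(1+\ell|z|)},\qquad E_z=(1-s)\zeta_z+\tfrac s2\Omega.$$
For $\zeta\in E_z$, we have $\delta(\zeta)\ge cs$ and $H_\Omega(z)-\operatorname{Re}\langle\zeta,z\rangle\le\frac12$. Thus $z+(4\ell)^{-1}\mathbb B\subset\operatorname{int}P_\zeta$.

Fix a smooth radial function $\chi_0$ of integral $1$, supported in $(4\ell)^{-1}\mathbb B$. By Lemma 2.2(d), $cs^N\chi_0(\cdot-z)$ is a bump on $P_\zeta$, and $|P_\zeta|\le Cs^{-2n}$. The mean value property gives
$$|F(z)e^{-\langle\zeta,z\rangle}|\le Cs^{-N-2n}F^\sharp(\zeta).$$
Averaging over $E_z$, we obtain
$$|F(z)|\le C(1+|z|)^{N+4n}e^{H_\Omega(z)}.$$

For $\frac12<r<1$, let $F_r(z)=F(rz)$. By the Pólya–Ehrenpreis–Martineau theorem, $F_r$ is the Laplace transform of an analytic functional on $r\overline\Omega$. By the Cauchy estimates and the Hahn–Banach theorem, $F_r=\widehat{g_r}$ for a bounded function $g_r$ with compact support in $\Omega$. Apply Lemma 3.7(b) to $f=e^{\langle\cdot,w\rangle}$ and integrate against $g_r$. This gives
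$$\widehat{u_{F_r}}(w)=F_r(w),\qquad w\in\mathbb C^n.\tag{4.3}$$

As $r\to1$, we have $u_{F_r}\to u_F$ pointwise. To dominate this convergence, put $\varepsilon=r^{-1}-1$ and write
$$u_{F_r}(\zeta)=r^{-2n}\int\big[k_\zeta(z/r)e^{-\varepsilon\langle\zeta,z\rangle}\big]F(z)e^{-\langle\zeta,z\rangle}\,dV(z).$$
The bracket is supported in $rQ_\zeta\subset\operatorname{int}P_\zeta$. On this set, Lemma 2.2(b) and (d) with $y=0$ give $\operatorname{Re}\langle\zeta,z\rangle\ge c/\delta(\zeta)-C$. Also, $|\langle\zeta,w\rangle|\le C/\delta(\zeta)$ for $w\in P_\zeta$. Hence, on $rQ_\zeta$, the derivatives of $e^{-\varepsilon\langle\zeta,z\rangle}$ of order at most $N$ along vectors in $P_\zeta$ are bounded by
$$C(1+\varepsilon/\delta(\zeta))^Ne^{-c\varepsilon/\delta(\zeta)}\le C.$$
By Lemma 3.7(a), $|u_{F_r}|\le CF^\sharp$ uniformly in $r$. Letting $r\to1$ in (4.3) proves (4.2).

### 4.3. The Bergman space

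If $F=\widehat g$ with $g\in L^2(\Omega)$, then $F=\mathcal Lf$, where $f$ is the Bergman projection of $\bar g$. Polynomials are dense in $A^2(\Omega)$ because $\Omega$ is convex, so $F$ determines $f$. Thus, for $q=2$, the infimum in (1.1) equals $\|f\|_{A^2(\Omega)}$. This completes the proof. ∎

## 5. Proof of Theorem 1.2

In this section, constants may depend on $\Omega$.

The function $\delta$ is concave. As in Lemma 2.1(a), it follows that $\delta(\eta)\le(1+R)\delta(\zeta)$ for $\eta\in\Omega\cap(\zeta+RI_\zeta)$. If $G=\widehat g$, then (4.1) gives
$$\delta^{-1/2}G^\sharp\le C\sum_{j\ge0}2^{-j(N-1/2)}\,T_{I,2^j}(\delta^{-1/2}|g|).$$
Since $N-\frac12>3d$, Theorem 3.1 and (4.2) show that, for every entire $G$,
$$\inf\Big\{\int_\Omega|g|^2\delta^{-1}dV:\widehat g=G\Big\}\approx\int_\Omega(G^\sharp)^2\delta^{-1}dV.\tag{5.1}$$

Let $\mathcal Rp=p+\sum_j\zeta_j\,\partial p/\partial\zeta_j$. We claim that, for holomorphic polynomials $p$,
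$$\int_{b\Omega}|p|^2d\sigma\approx\int_\Omega|\mathcal Rp|^2\delta\,dV.\tag{5.2}$$
The domain $\Omega$ is Lipschitz and $p$ is harmonic. By Dahlberg's area integral and maximal function estimates [10], the left side of (5.2) is comparable to $|p(0)|^2+\int_\Omega|\nabla p|^2\delta\,dV$, and it dominates $\int_\Omega|p|^2dV$. So it dominates the right side.

Conversely, put $u=\mathcal Rp$, so that $p(\zeta)=\int_0^1u(t\zeta)\,dt$. For $\eta\in b\Omega$ and $r\ge\frac12$,
$$|\nabla p(r\eta)|\le C\sup_{\Omega/2}|\nabla u|+C\int_{1/2}^r|\nabla u(s\eta)|\,ds.$$
In these coordinates, $\delta\approx1-r$ and $dV\approx r^{2n-1}dr\,d\sigma$. The one-dimensional Hardy inequality, followed by the Cauchy estimates on balls of radius $\delta/2$, gives
$$|p(0)|^2+\int_\Omega|\nabla p|^2\delta\,dV\le C\sup_{\Omega/2}(|u|^2+|\nabla u|^2)+C\int_\Omega|\nabla u|^2\delta^3dV\le C\int_\Omega|u|^2\delta\,dV.$$
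This proves (5.2).

Define a functional on polynomials by $\Lambda_F(\zeta^\alpha)=\partial^\alpha F(0)$. The representation in Theorem 1.2 holds exactly when $\Lambda_F$ is bounded in the norm of $L^2(\sigma)$, and its norm is then $\|f\|_{H^2(\Omega)}$.

The operator $\mathcal R$ is a bijection on polynomials, and $\Lambda_F=\Lambda_G\circ\mathcal R$. By (5.2), the norm of $\Lambda_F$ is comparable to the norm of $\Lambda_G$ with respect to $L^2(\delta\,dV)$. The square of the latter norm is the left side of (5.1). ∎

## 6. Proof of Theorem 1.3

Choose a smooth even convex function $\phi$ on $\mathbb R$ with $\phi=0$ on $[-1,1]$ and $\phi(r)=r-2$ for $r\ge3$. Let $\psi_0$ satisfy $\psi_0(0)=\psi_0'(0)=0$ and $\psi_0''(r)=e^{-1/|r|}$. With $s_k=1/k!$, put
$$\psi(r)=\psi_0(r)+\sum_{k\ge1}s_k^k\,\phi(r/s_k).$$
The function $y\mapsto\psi(|y|)$ is smooth and strictly convex on $\mathbb R^n$. Let
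$$\Omega=\{x+iy\in\mathbb C^n:\rho(x+iy)<0\},\qquad\rho(x+iy)=|x|^2+\psi(|y|)-1.$$
This domain is bounded, smooth and strictly convex. It is strongly pseudoconvex, because the complex Hessian of $\rho$ is at least $\frac12\mathrm{Id}$. By [13, Theorem 3.5.1], its Bergman kernel satisfies $B_\Omega(\zeta,\zeta)\approx|\rho(\zeta)|^{-n-1}$. In this section, constants may depend on $\Omega$ and $\mu$.

Suppose that $\mu$ satisfies the norm equivalence in the theorem. Since $\mathcal L(B_\Omega(\cdot,\zeta))=e^{\langle\zeta,\cdot\rangle}$,
$$\int_{\mathbb C^n}e^{2\operatorname{Re}\langle\zeta,z\rangle}d\mu(z)\approx|\rho(\zeta)|^{-n-1},\qquad\zeta\in\Omega.\tag{6.1}$$

We now rescale near the boundary point $e_1$. Put $\lambda_k=ks_k^k$. For $0\le r\le1$, the terms of the series with index less than $k$ vanish at $s_{k-1}r$. The $k$-th term is $\lambda_k(r+O(1/k))$. The later terms and $\psi_0$ contribute $o(\lambda_k)$. Hence $\psi(s_{k-1}r)/\lambda_k\to r$ uniformly on $[0,1]$.

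For $(t,u)\in\mathbb R\times\mathbb R^2$, let
$$\zeta_k(t,u)=(1-\tfrac12\lambda_kt)\,e_1+is_{k-1}(u_1,u_2,0,\dots,0).$$
Then $-\rho(\zeta_k(t,u))/\lambda_k\to t-|u|$ uniformly for $0\le t\le2$ and $|u|\le1$.

Fix $0<\varepsilon<1$. Substitute $\zeta=\zeta_k(t,u)$ into (6.1), with $k$ large in terms of $\varepsilon$, and multiply by $\lambda_k^{n+1}$. We obtain a positive measure $\nu$ on $\mathbb R\times\mathbb R^2$ such that
$$\int e^{t\tau+u\cdot\xi}\,d\nu(\tau,\xi)\approx(t-|u|)^{-n-1}\qquad\text{for }|u|\le1,\quad|u|+\varepsilon\le t\le2,$$
with constants independent of $\varepsilon$.

Let $\beta(a)=\frac1{2\pi}\int_0^{2\pi}e^{a\cos\theta}d\theta$. Averaging over the circle $|u|=r$ gives
$$A(t,r):=\int e^{t\tau}\beta(r|\xi|)\,d\nu\approx(t-r)^{-n-1}.$$
For $a\ge0$, we have $\beta(a)\approx e^a(1+a)^{-1/2}$, and so $\beta(a/2)\le C(1+a)^{-1/4}\beta(a)^{1/2}$.

Split the integral defining $A(\frac12+\varepsilon,\frac12)$ at $|\xi|=R$, and apply the Cauchy–Schwarz inequality where $|\xi|>R$. This gives
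$$A(\tfrac12+\varepsilon,\tfrac12)\le e^{R/2}A(\tfrac12+\varepsilon,0)+CR^{-1/4}A(\varepsilon,0)^{1/2}A(1+\varepsilon,1)^{1/2}.$$
Therefore $1\le Ce^{R/2}\varepsilon^{n+1}+CR^{-1/4}$. Letting $\varepsilon\to0$ and then $R\to\infty$ gives a contradiction. ∎

## 7. Further remarks

We first show that the restriction $q\ge2$ cannot be relaxed uniformly in the dimension. The example is a cone determined by a self-similar subset of the Heisenberg group.

**Lemma 7.1.** *If $n\ge3$ and $1\le q<2-2/n$, there is a bounded convex domain in $\mathbb C^n$ for which the first inequality in (1.1) fails for every constant $C$.*

*Proof.* Write $\zeta=(\zeta_0,\zeta',\zeta_*)\in\mathbb C\times\mathbb C^{n-2}\times\mathbb C$, and set
$$[\zeta,p]=\zeta_0\bar p_*+\zeta_*\bar p_0-2\langle\zeta',\overline{p'}\rangle.$$
Let $r=1/(3k)$, where $k\ge2$ is so large that $k^{2n-4}r^{2n(q-1)}>1$. Constants in this proof may depend on $k$ and $q$. For $a\in\{0,\frac1k,\dots,\frac{k-1}k\}^{2n-4}\subset\mathbb C^{n-2}$, define
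$$\tau_a\zeta=\big(\zeta_0,\ a\zeta_0+r\zeta',\ |a|^2\zeta_0+2r\langle\zeta',\bar a\rangle+r^2\zeta_*\big).$$
Then $[\tau_a\zeta,\tau_ap]=r^2[\zeta,p]$ and $\det\tau_a=r^n$.

For a word $w=a_1\dots a_j$, let $\tau_w=\tau_{a_1}\cdots\tau_{a_j}$ and $\zeta_w=\tau_w\mathbf e$, where $\mathbf e=(1,0,1)$. Let $X$ be the closure of the set of all points $\tau_w(1,0,0)$. The points $\zeta_w$ are bounded. The set $X$ is compact, and it spans $\mathbb C^n$ because it contains the points $(1,a,|a|^2)$.

For $p\in X$ and $w$ of length $j$,
$$\operatorname{Re}[\zeta_w,p]=|\zeta_w'-p'|^2+r^{2j},\qquad|[\zeta_w,p]|\le C\operatorname{Re}[\zeta_w,p].\tag{7.1}$$
The identity is a direct computation. For the inequality, take $p=\tau_{\tilde w}(1,0,0)$, pad $\tilde w$ with zeros, and cancel the common initial part of $w$ and $\tilde w$. After this, either $w$ is empty or $|\zeta_w'-p'|\ge2r$. In both cases the real part is bounded below, while the modulus is bounded above.

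Choose $R$ with $|\zeta_w|\le R/2$ for all $w$, and let
$$\Omega=\{\zeta:|\zeta|<R,\ \operatorname{Re}[\zeta,p]>0\text{ for all }p\in X\}.$$
Fix $j$, and consider the $k^{(2n-4)j}$ words $w$ of length $j$. If $v\in I_{\zeta_w}$, then $|[v,p]|\le\operatorname{Re}[\zeta_w,p]$ for all $p\in X$. Taking $p\in\tau_wX$ shows that $\tau_w^{-1}v$ is bounded. Hence $|I_{\zeta_w}|\le Cr^{2nj}$.

The sets $B_w=\zeta_w+\frac12I_{\zeta_w}$ are disjoint. Indeed, if $B_w$ meets $B_{\tilde w}$, then taking $p=\tau_w(1,0,0)$ gives $|\zeta_w'-\zeta_{\tilde w}'|^2+r^{2j}\le3r^{2j}$. On the other hand, $|\zeta_w'-\zeta_{\tilde w}'|\ge2r^j$ when $w\ne\tilde w$.

Let $\eta=r^{2j}\mathbf e$ and $F(z)=e^{\langle\eta,z\rangle}$. By (7.1) and Lemma 2.1, $\|\eta-\zeta\|_\zeta\le C$ on each $B_w$. Testing with the bump $c\,\vartheta(U(\zeta)^{-1}(z-\kappa(\zeta)))\,e^{-\langle\eta-\zeta,z\rangle}$ gives $F^\sharp(\zeta)\ge c/|I_\zeta|$ there. Thus
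$$\|F^\sharp\|_{L^q}^q\ge c\,k^{(2n-4)j}r^{-2nj(q-1)}.$$
However, $F=\widehat g$, where $g$ is the uniform probability density on a ball of radius $cr^{2j}$ centred at $\eta$. This function satisfies $\|g\|_{L^q}^q\le Cr^{-4nj(q-1)}$. By the choice of $k$, the ratio $\|F^\sharp\|_{L^q}/\|g\|_{L^q}$ tends to infinity with $j$. ∎

**Remark 7.2.** When $n=1$, the set $I_\zeta$ is a disc, so $T_{I,R}$ is bounded by $R^2$ times the Hardy–Littlewood maximal operator. In the plane, Theorem 1.1 therefore holds for all $1<q\le\infty$, with constants depending only on $q$.

**Remark 7.3.** Where a weighted description exists, as in [8, 14], it is simpler than ours, and we have not rederived it here. Nor have we determined which domains admit one. The argument leading to (6.1) gives a necessary condition: $B_\Omega(\zeta,\zeta)$ must be comparable to the Laplace transform of a positive measure.

**Question.** For which bounded convex domains $\Omega\subset\mathbb C^n$ is $\mathcal L(A^2(\Omega))$ a weighted Bergman space?
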